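# Rational surfaces with non-finitely generated automorphism group over $\mathbb Q$ and in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct smooth projective rational surfaces with discrete, non-finitely generated automorphism group over $\mathbb Q$, and over $\mathbb F_p(t)$ for every prime $p$. The case of $\mathbb Q$ answers a question of Dinh, Oguiso, Yu and Zhou. We also prove that $\operatorname{Aut}/\operatorname{Aut}^0$ is finitely generated for every rational surface over $\overline{\mathbb F}_p$. This determines exactly the algebraically closed fields over which such surfaces exist.

## Introduction

Mazur asked whether $\operatorname{Aut}(X)/\operatorname{Aut}^0(X)$ is finitely generated for every smooth projective variety $X$; see [DOYZ] for the history. The main known results are these.

- Lesieutre [Le] gave the first counterexample, of dimension six. His construction also covers characteristic two.
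- Dinh and Oguiso [DO] gave a complex surface, a blow-up of a Kummer surface.
- Oguiso [Og] extended this to algebraically closed fields of odd characteristic $p$ other than $\overline{\mathbb F}_p$. Over $\overline{\mathbb F}_p$, with $p$ odd, he proved finite generation for all surfaces except the rational ones.
- Dinh, Oguiso, Yu and Zhou [DOYZ] recently gave the first rational surface. It is the blow-up of a quotient of a complex Kummer surface at a transcendental point, and it has no model over $\overline{\mathbb Q}$. They ask whether a rational example exists over $\overline{\mathbb Q}$ [DOYZ, Question 1.2].

To my knowledge, no rational surface example was known in positive characteristic, and no surface example of any kind in characteristic two. We prove the following.

**Theorem A.** *Let $k_0=\mathbb Q$, or $k_0=\mathbb F_p(t)$ with $p$ any prime. There is a surface $X$, obtained from $\mathbb P^2_{k_0}$ by successively blowing up $k_0$-points, such that $H^0(X,T_X)=0$ and $\operatorname{Aut}(X)$ is not finitely generated. Moreover, $\operatorname{Aut}(X_k)=\operatorname{Aut}(X)$ for every field extension $k/k_0$.*

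**Theorem B.** *If $X$ is a smooth projective rational surface over $\overline{\mathbb F}_p$, then $\operatorname{Aut}(X)/\operatorname{Aut}^0(X)$ is finitely generated.*

**Corollary.** *Let $k$ be algebraically closed. A smooth projective rational surface with non-finitely generated $\operatorname{Aut}/\operatorname{Aut}^0$ exists over $k$ if and only if $k$ is not the algebraic closure of a finite field.*

**Method.** The earlier surface examples come from Kummer surfaces, whose configuration of curves is lost in characteristic two. Dolgachev [Do] responds to this loss by giving up the abelian surface. He keeps a configuration of rational curves and its Cremona transformations, written by formulas valid in every characteristic, and lets double covers become Artin–Schreier or inseparable covers.

Our construction loosely resembles his, although we use a different configuration and no theorem of [Do]. Our building block is a translation $Z\mapsto Z-c$ acting on two copies of a cluster of infinitely near points. In characteristic two it is an Artin–Schreier involution. In other characteristics it changes the sign of a parameter of the surface, and suitable compositions are automorphisms. Our maps of type $\alpha$ are modelled on those of Hietarinta–Viallet, Takenawa and Bedford–Kim; see [BK].

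Detecting non-finite generation through a group such as $\mathbb Z[1/2]$ is Lesieutre's idea, and leading jets are used for this purpose in [DOYZ].

The main difficulty for rational surfaces is that blowing up can create new automorphisms. This is where [DOYZ] uses transcendence. We show instead that, up to finite index, no new automorphisms appear if the centre is a critical point of every $\mathbb P^1$-fibration. We produce such a point using finite order automorphisms that act trivially on the Picard group.

**Conventions.** Surfaces are smooth and projective over an algebraically closed field $k$, unless stated otherwise. A *cluster* over a point is a finite sequence of blow-up centres lying over it. We use three standard facts.

1. The kernel of $\operatorname{Aut}(X)/\operatorname{Aut}^0(X)\to \mathrm{GL}(\operatorname{Pic}X)$ is finite for a rational surface $X$.
2. Abelian subgroups of $\mathrm{GL}_N(\mathbb Z)$ are finitely generated (Mal'cev).
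3. Subgroups of finitely generated nilpotent groups are finitely generated.

For the last two, see [Se, Chapters 1–2].

## 1. Rulings, and the proof of Theorem B

Let $X$ be a rational surface. A *ruling* is a morphism $X\to\mathbb P^1$ with general fibre $\mathbb P^1$, taken up to $\operatorname{Aut}(\mathbb P^1)$. We identify it with its fibre class $f$. This class is nef, with $f^2=0$ and $K_X\cdot f=-2$. Distinct rulings have positive intersection number.

A *model* of $X$ is a birational morphism $\pi:X\to S$ with $S=\mathbb P^2$ or $\mathbb P^1\times\mathbb P^1$, taken up to $\operatorname{Aut}(S)$. A model *carries* the following rulings:

- if $S=\mathbb P^1\times\mathbb P^1$, the two projections;
- if $S=\mathbb P^2$, the pencils of lines through the points over which $\pi$ is not an isomorphism.

Two rulings are *adjacent* if some model carries both. The next lemma is a form of the classical Noether–Castelnuovo argument.

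**Lemma 1.** *Any two rulings of $X$ are joined by a finite chain of adjacent rulings.*

*Proof.* Let $f\ne f'$ and put $d=f\cdot f'$. By induction it suffices to find $f_1$ adjacent to $f$ with $f_1\cdot f'<d$.

We contract $(-1)$-curves in fibres of $f$ one at a time. At each stage let $M$ be the push-forward of $f'$. It is nef and has degree $d$ on fibres. Since $K\cdot f=-2$, the multiplicities of the $(-1)$-curves in a singular fibre add up to at least $2$. So we can always choose the contracted curve $E$ with $M\cdot E\le d/2$. We reach a Hirzebruch surface, $\rho:X\to\mathbb F_e$, with
$$K_X+\tfrac2d f'=\rho^*\bigl(K_{\mathbb F_e}+\tfrac2dM\bigr)+(\text{an effective }\mathbb Q\text{-divisor}).$$
Intersecting with $f'$ shows that $K_{\mathbb F_e}+\frac2dM$ is not nef. It has degree zero on fibres, so it is negative on a section $\sigma$ with $\sigma^2=-e$. Thus
$$e-2+\tfrac2d\,M\cdot\sigma<0 .$$

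If $e=0$, then $M\cdot\sigma<d$, and we take for $f_1$ the other projection.

Otherwise $e=1$ and $m_0:=M\cdot\sigma<d/2$. Contract $\sigma$ to obtain a model $X\to\mathbb P^2$ carrying $f$. Write $f'=\delta H-\sum m_iE_i$, where the $E_i$ are the total exceptional classes. Then $\delta=d+m_0>3m_0$, and
$$m_i\ge0,\qquad \sum m_i=3\delta-2,\qquad \sum m_i^2=\delta^2 .$$
Hence $\max m_i>\delta/3>m_0$. Since $f'$ is nef, the $m_i$ do not increase on passing to infinitely near points. So the maximum is attained at a point of $\mathbb P^2$ itself. The pencil $f_1$ of lines through that point has $f_1\cdot f'=\delta-\max m_i<d$. ∎

Let $Y\not\cong\mathbb P^2$ be a rational surface. Call $q\in Y$ *critical* if, for every ruling of $Y$, the scheme-theoretic fibre through $q$ is singular at $q$.

**Proposition 2.** *Let $q\in Y$ be critical, and let $\mu:X\to Y$ be the blow-up of any cluster over $q$. Then every ruling of $X$ comes from $Y$, and a subgroup of finite index in $\operatorname{Aut}(X)$ preserves each $\mu$-exceptional curve.*

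*Proof.* Let $f$ be a ruling coming from $Y$, and let $X\to S$ be a model carrying $f$. Put $S'=S$ if $S=\mathbb P^1\times\mathbb P^1$. If $S=\mathbb P^2$, let $S'$ be the blow-up of the base point of $f$. Then $f$ factors as $X\to S'\to\mathbb P^1$, where the second map is smooth.

Since $q$ is critical, each $\mu$-exceptional curve has multiplicity at least $2$ in its fibre of $f$. It is therefore contracted by $X\to S'$. So this morphism factors through a morphism $Y\to S'$. The latter is not a local isomorphism at $q$, again because $q$ is critical.

It follows that $X\to S$ and $Y\to S$ fail to be isomorphisms over the same points of $S$. So they carry the same rulings, and every ruling adjacent to $f$ comes from $Y$. Lemma 1 gives the first assertion.

Now consider the irreducible curves on $X$ that have negative self-intersection and are orthogonal to all rulings. They form an $\operatorname{Aut}(X)$-invariant set. This set is finite, since its members lie in the singular fibres of one ruling. By the first assertion it contains all $\mu$-exceptional curves. ∎

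**Proof of Theorem B.** We may assume $X\not\cong\mathbb P^2$. It suffices to show that the image $\operatorname{Aut}^*(X)$ of $\operatorname{Aut}(X)$ in $\mathrm{GL}(\operatorname{Pic}X)$ is finitely generated.

If $X$ has no model, then it has a unique ruling $f$, by Lemma 1. The classes $K_X$, $f$ and the components of singular fibres form a finite invariant set spanning $\operatorname{Pic}(X)_{\mathbb Q}$. So $\operatorname{Aut}^*(X)$ is finite.

Otherwise, form the graph whose vertices are the models of $X$, two being joined when they carry a common ruling. Every model carries a ruling, so the graph is connected by Lemma 1.

The graph is locally finite. Indeed, a model carries finitely many rulings. A model carrying a given ruling is determined by the set of components of singular fibres contracted by $X\to S'$, with $S'$ as in the previous proof.

A model is determined by the classes of the curves it contracts, so $\operatorname{Aut}^*(X)$ acts on the graph. The stabilizer of a vertex is finite: it permutes the contracted curves together with the line class, or the two ruling classes, of $S$.

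Finally, there are finitely many orbits of vertices. Choose a finite field $F$ over which $X$ and generators of $\operatorname{Pic}X$ are defined. A $(-1)$-curve is determined by its class, so it is defined over $F$. It contracts to an $F$-point of a surface on whose Picard group the Galois group again acts trivially. Hence every model descends to $F$. Its target is the split form of $S$, because Severi–Brauer varieties over $F$ are trivial.

Thus every model is isomorphic to a tower of at most $\operatorname{rk}\operatorname{Pic}X$ blow-ups of $F$-points over $\mathbb P^2_F$ or $\mathbb P^1_F\times\mathbb P^1_F$. There are finitely many such towers. Two models isomorphic to the same tower differ by an automorphism of $X$.

A group acting on a connected, locally finite graph with finite stabilizers and finitely many vertex orbits is finitely generated. ∎

## 2. A family of surfaces and isomorphisms between them

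From now on $k$ is an algebraic closure of $k_0$. If $k_0=\mathbb Q$, put $t=2$. Set
$$(\ell_1,\ell_2)=\begin{cases}(19,31)&\text{if }\operatorname{char}k\in\{2,3,11,13\},\\ (11,13)&\text{otherwise,}\end{cases}\qquad n=\ell_1\ell_2=2h+1 .$$
Then $h+1$ equals $295$ or $72$ respectively. In all cases **both $n$ and $h+1$ are nonzero in $k$**.

### 2.1. Maps close to the identity

Let a birational map $g$ fix a point $P$ and be a local isomorphism there. We write $g\equiv\mathrm{id}\bmod\mathfrak m_P^N$ if $g$ acts trivially on $\mathcal O_P/\mathfrak m_P^N$.

**Lemma 3.** *If $g\equiv \mathrm{id}\bmod \mathfrak m_P^N$, then $g$ preserves every cluster of at most $N$ points over $P$. It lifts to the blow-up of the cluster and preserves each exceptional curve.*

*Proof.* This is clear for $N=1$. Let $N\ge2$, choose local coordinates $x,y$, and consider the chart $y=xv$ of the blow-up of $P$. There $g^*x=x+x^NA$ and $g^*y=y+x^NB$ with $A,B$ regular. Hence
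$$g^*v=\frac{v+x^{N-1}B}{1+x^{N-1}A}\equiv v \pmod{x^{N-1}}.$$
The other chart is symmetric. So $g\equiv\mathrm{id}\bmod\mathfrak m^{N-1}$ at every point of the exceptional curve, and we conclude by induction. ∎

We will check the hypothesis as follows. Let $D$ be a boundary curve of a smooth toric surface with torus coordinates $x,y$, and let $P\in D$ be a point not fixed by the torus. Then $P$ has a neighbourhood $\mathbb A^1\times\mathbb G_m$ whose two coordinates are Laurent monomials in $x,y$. Writing $I_D\subset\mathcal O_P$ for the ideal of $D$, we obtain:

> $(*)$ Suppose $g^*x/x$ and $g^*y/y$ lie in $1+I_D^N$. If $N\ge1$, then $g$ induces the identity on $D$. If $N\ge2$, then $g\equiv\mathrm{id}\bmod\mathfrak m_P^N$.

### 2.2. One frame

Let $V=\mathbb A^2\subset\mathbb P^2$, with origin $O$ and line at infinity $L$. A *frame* is a basis $(x,y)$ of the linear forms on $V$. Write $D_{a,b}$ for the toric curve with valuation $v(x)=a$, $v(y)=b$. Thus $L=D_{-1,-1}$.

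Let $\Sigma$ be the toric surface whose rays, in cyclic order, are
$$(1,0),\ (0,1),\ (-1,1),\dots,(-2h,1),\ (-1,0),$$
$$(-1,-1),\ (0,-1),\dots,(h-1,-1),\ (2h-1,-2),\ (h,-1).$$
Consecutive determinants equal $1$, so $\Sigma$ is smooth. It is the blow-up of $\mathbb P^2$ in a cluster of $n$ points over $L\cap\{y=0\}$ and a cluster of $h+2$ points over $L\cap\{x=0\}$.

We use two bases $(w,Z)$ of the group of Laurent monomials, each with a distinguished curve $F$:

| type | $w$ | $Z$ | $F$ |
|---|---|---|---|
| $\alpha$ | $y$ | $xy^{2h}$ | $D_{-2h,1}$ |
| $\beta$ | $xy^{h-1}$ | $x^2y^{2h-1}$ | $D_{2h-1,-2}$ |

For both types, the list of rays gives the following facts.

**(a)** Both rays with $v(w)=0$ occur, so $w:\Sigma\to\mathbb P^1$ is a ruling.

**(b)** On $F$ we have $v(w)=1$ and $v(Z)=0$. All other rays with $v(w)>0$ have $v(Z)>0$. For type $\alpha$ these are the $2h$ rays $(-j,1)$ with $0\le j<2h$. For type $\beta$ they are the $h+1$ rays $(h,-1)$, $(1,0)$ and $(-j,1)$ with $0\le j\le h-2$.

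**(c)** All rays with $v(w)<0$ have $v(Z)<0$.

**(d)** The monomial $Z$ has degree $n$. It has a pole of order $n$ along $L$, and along the curve $F$ of the other type.

Fix a type. By (a) and (b), the map
$$(w,Z):\ w^{-1}(\mathbb A^1)\longrightarrow\mathbb A^1\times\mathbb P^1$$
is the blow-up of a toric cluster $\mathcal K$ over $(0,0)$, consisting of fewer than $n$ points. For $c\in k^*$, let $\mathcal K+c$ be its translate under $Z\mapsto Z+c$. This is a cluster over the point $Z=c$ of $F\subset\Sigma$. Let $\Sigma(c)$ be the blow-up of $\Sigma$ in $\mathcal K+c$.

Consider the birational map $s:(w,Z)\mapsto(w,Z-c)$. Explicitly,
$$\begin{aligned}
\text{type }\alpha:&\quad s^*x=x(1-c/Z), && s^*y=y,\\
\text{type }\beta:&\quad s^*x=x(1-c/Z)^{1-h}, && s^*y=y(1-c/Z).
\end{aligned}\tag{1}$$

**Lemma 4.** *The map $s$ is an isomorphism $\Sigma(c)\to\Sigma(-c)$.*

*Proof.* It takes the clusters $\mathcal K$ and $\mathcal K+c$ to $\mathcal K-c$ and $\mathcal K$. So it is an isomorphism over $w\ne\infty$. By (c), (1) and $(*)$, it contracts no component of the fibre $w=\infty$. The same holds for its inverse, which has the same form. A birational map of smooth projective surfaces is an isomorphism if neither it nor its inverse contracts a curve. ∎

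### 2.3. Four frames

Take four frames $(x_i,y_i)$, $1\le i\le4$, whose eight linear forms are pairwise non-proportional. The corresponding morphisms $\Sigma_i\to\mathbb P^2$ modify $\mathbb P^2$ over disjoint pairs of points of $L$. Let $Y_0\to\mathbb P^2$ be the result of all four modifications.

Let $I=\{\alpha_1,\beta_1,\dots,\alpha_4,\beta_4\}$ index the choices of a type and a frame. Each $\nu\in I$ has data $w_\nu,Z_\nu,F_\nu,\mathcal K_\nu$. For $c\in(k^*)^I$, let $P_\nu\in F_\nu$ be the point $Z_\nu=c_\nu$. Let $Y(c)$ be the blow-up of $Y_0$ in the eight clusters $\mathcal K_\nu+c_\nu$. It contains $V$ as an open subset.

Let $s_\nu$ be the map (1) for the index $\nu$ and the parameter $c_\nu$. Let $c^\nu$ be obtained from $c$ by changing the sign of $c_\nu$.

**Lemma 5.** *Let $\nu\ne\nu'$. Let $(x,y)$ be the frame of $\nu'$, and put $w=w_{\nu'}$ and $P=P_{\nu'}\in Y_0$. Then*
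$$s_\nu^*x/x,\ \ s_\nu^*y/y\ \in\ 1+w^n\mathcal O_P .$$
*If $\nu'$ has type $\alpha$ and $\nu$ belongs to another frame, then $w^n$ can be replaced by $w^{n+1}$.*

*Proof.* If the frames coincide, this follows from (1) and (d).

Suppose $\nu$ has a different frame $(x',y')$. Up to units of $\mathcal O_P$, the pair $(x,y)$ equals $(w^{-2h},w)$ if $\nu'$ has type $\alpha$, and $(w^{2h-1},w^{-2})$ if $\nu'$ has type $\beta$. Put $e=2h$ or $e=2$ accordingly.

Each of $x',y'$ is a combination of $x,y$ with both coefficients nonzero, so it is $w^{-e}$ times a unit. Hence $1/Z_\nu\in w^{en}\mathcal O_P$. By (1), both $s_\nu^*x'-x'$ and $s_\nu^*y'-y'$ lie in $w^{e(n-1)}\mathcal O_P=w^{2he}\mathcal O_P$. By linearity, so do $s_\nu^*x-x$ and $s_\nu^*y-y$.

Now divide by $x$ and $y$. The resulting exponent is at least $4h^2-1>n$ for type $\alpha$, and at least $4h-(2h-1)=n$ for type $\beta$. ∎

**Proposition 6.** *For all $c$ and $\nu$, the map $s_\nu$ is an isomorphism $Y(c)\to Y(c^\nu)$.*

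*Proof.* Let $\nu$ belong to frame $i$. Start from the isomorphism $\Sigma_i(c_\nu)\to\Sigma_i(-c_\nu)$ of Lemma 4. To reach $Y(c)$ and $Y(c^\nu)$, we blow up the same further clusters on both sides. Each of them has at most $n$ points.

First come the six toric clusters of the other frames. They lie over points of $L$ not fixed by the torus of frame $i$. At these points $s_\nu\equiv\mathrm{id}\bmod\mathfrak m^n$, by (1), (d) and $(*)$.

Then come the seven clusters over the points $P_{\nu'}$, $\nu'\ne\nu$. At these points $s_\nu\equiv\mathrm{id}\bmod\mathfrak m^n$, by Lemma 5 and $(*)$.

By Lemma 3, the isomorphism lifts at both stages. ∎

**Proposition 7.** *For each $i$, there is $g_i\in\operatorname{Aut}(Y(c))$ that fixes $O$ and whose derivative at $O$ is*
$$(x_i,y_i)\longmapsto\Bigl(x_i+(h+1)\frac{c_{\beta_i}}{c_{\alpha_i}}\,y_i,\ \ y_i\Bigr).\tag{2}$$

*Proof.* Write $(x,y)=(x_i,y_i)$, $a=c_{\alpha_i}$ and $b=c_{\beta_i}$. The point $O_i=s_{\alpha_i}^{-1}(O)\in Y(c)$ lies over $P_{\alpha_i}$. It has local coordinates
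$$\xi=s_{\alpha_i}^*x=x-ay^{-2h}\qquad\text{and}\qquad y .$$
Let $\mathfrak m$ be its maximal ideal. For $\nu\ne\alpha_i$, the same two functions are local coordinates at the corresponding point $O_i\in Y(c^\nu)$.

By Lemma 5, $s_\nu^*x=x(1+\varepsilon_1)$ and $s_\nu^*y=y(1+\varepsilon_2)$ with $\varepsilon_1,\varepsilon_2\in y^n\mathcal O_{O_i}$. Hence $s_\nu^*y\equiv y \bmod \mathfrak m^2$, and
$$\begin{aligned}
s_\nu^*\xi&=\xi(1+\varepsilon_1)+ay^{-2h}\bigl(1+\varepsilon_1-(1+\varepsilon_2)^{-2h}\bigr)\\
&\equiv\xi+ay^{-2h}(\varepsilon_1+2h\varepsilon_2)\pmod{\mathfrak m^2}.
\end{aligned}$$
In particular $s_\nu(O_i)=O_i$.

If $\nu$ belongs to another frame, then $\varepsilon_1,\varepsilon_2\in y^{n+1}\mathcal O_{O_i}$. So $s_\nu^*\xi\equiv\xi\bmod\mathfrak m^2$.

If $\nu=\beta_i$, use $1/Z_{\beta_i}=y^n/Z_{\alpha_i}^2$ and $Z_{\alpha_i}=a+\xi y^{2h}$. By (1),
$$\varepsilon_1\equiv(h-1)ba^{-2}y^n,\qquad \varepsilon_2\equiv-ba^{-2}y^n\pmod{y^n\mathfrak m}.$$
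So $s_\nu^*\xi\equiv\xi-(h+1)(b/a)y\bmod\mathfrak m^2$.

Apply these computations with $c^{\alpha_i}$ in place of $c$, which replaces $a$ by $-a$. We obtain isomorphisms
$$\varphi_{i,\nu}=s_{\alpha_i}\circ s_\nu\circ s_{\alpha_i}^{-1}:\ Y(c)\longrightarrow Y(c^\nu)$$
fixing $O$. The derivative at $O$ is (2) if $\nu=\beta_i$, and the identity if $\nu$ belongs to another frame. Choose $j\ne i$ and put $g_i=\varphi_{j,\beta_i}^{-1}\circ\varphi_{i,\beta_i}$. ∎

## 3. The surface $Y$ and its jets at the origin

Put $U^+(a)=\begin{pmatrix}1&a\\0&1\end{pmatrix}$ and $U^-(a)=\begin{pmatrix}1&0\\a&1\end{pmatrix}$. Consider the four transvections
$$T_1=U^+(1),\qquad T_2=U^-(1),$$
$$T_3=U^-(1)\,U^+(t)\,U^-(1)^{-1},\qquad T_4=U^+(t)\,U^-(-t^{-1})\,U^+(t)^{-1}.$$
Their fixed lines are spanned by $(1,0)$, $(0,1)$, $(1,1)$ and $(t,1)$, so they are distinct.

The group $\Delta=\langle T_1,\dots,T_4\rangle$ contains $U^+(a)U^-(-a^{-1})U^+(a)=\begin{pmatrix}0&a\\-a^{-1}&0\end{pmatrix}$ for $a=1$ and $a=t$. Hence it contains
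$$A=\operatorname{diag}(t,t^{-1}),$$
and therefore all $U^\pm(t^{2j})$ with $j\in\mathbb Z$. This has two consequences:

- $\Delta$ is Zariski dense in $\mathrm{SL}_2$.
- $\Delta$ has an abelian subgroup that is not finitely generated, isomorphic to $\mathbb Z[1/2]$ or to $\mathbb F_p[t^{2},t^{-2}]$.

Choose a linear form $y_i$ over $k_0$ vanishing on the fixed line of $T_i$. Choose $x_i$ over $k_0$ so that the eight forms are pairwise non-proportional. Then $T_i$ is $(x_i,y_i)\mapsto(x_i+\lambda_iy_i,y_i)$ for some $\lambda_i\in k_0^*$. Set
$$c_{\alpha_i}=1,\qquad c_{\beta_i}=\lambda_i/(h+1),\qquad Y=Y(c).$$
All centres of $Y\to\mathbb P^2$ are $k_0$-points. By Proposition 7, every element of $\Delta$ is the derivative at $O$ of an automorphism of $Y$ fixing $O$.

**Lemma 8.** *We have $H^0(Y,T_Y)=0$. Consequently, every abelian subgroup of $\operatorname{Aut}(Y)$ is finitely generated.*

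*Proof.* In any characteristic, vector fields on a one-point blow-up correspond to vector fields that vanish at the centre. So a vector field on $Y$ comes from one on $\mathbb P^2$ vanishing at eight points of $L$. In the frame $(x,y)=(x_1,y_1)$, it therefore has the form
$$(\lambda x+a)\partial_x+(\lambda y+b)\partial_y .$$
It also vanishes at the centre $y=0$ on $D_{-1,0}$ and at the centre $x=0$ on $D_{0,-1}$. So $a=b=0$. It then sends $Z_{\alpha_1}$ to $n\lambda Z_{\alpha_1}$, and this must vanish at $P_{\alpha_1}$. So $\lambda=0$.

The second assertion follows from standard facts 1 and 2. ∎

For $j\ge1$ put
$$G_j=\{g\in\operatorname{Aut}(Y):\ g(O)=O,\ \ g\equiv\mathrm{id}\bmod\mathfrak m_O^j\}.$$
Then $\bigcap_jG_j=1$, and $G_2$ is the kernel of the derivative $G_1\to\mathrm{GL}(V)$.

**Proposition 9.** *For every $N\ge2$ there is $j\ge N$ such that $G_j/G_{j+1}$ is not finitely generated.*

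*Proof.* Let $j\ge2$, and let $W_j$ be the space of homogeneous polynomial maps $V\to V$ of degree $j$. Taking the degree $j$ term of the Taylor expansion identifies $G_j/G_{j+1}$ with an additive subgroup $\Lambda_j\subset W_j$. Conjugation by $G_1$ acts on it through the derivative, so $\Lambda_j$ is stable under $\Delta$.

*Claim: if $\Lambda_j$ is finitely generated, then $\Lambda_j=0$.*

Let $W$ be the $k$-span of $\Lambda_j$. By Zariski density, $W$ is stable under $\mathrm{SL}_2(k)$. The element $A$ acts diagonalizably on $W$, with eigenvalues of the form $t^m$, $m\in\mathbb Z$. Both $A$ and $A^{-1}$ satisfy monic integer polynomials on $\Lambda_j$, and hence on $W$. So $t^m$ and $t^{-m}$ are both integral over the prime ring, which forces $m=0$.

Thus the non-central element $A$ acts trivially on $W$. It follows that all of $\mathrm{SL}_2(k)$ acts trivially. In other words, every $\phi\in W$ commutes with $\mathrm{SL}_2(k)$.

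Let $e_1=(1,0)$. The vector $\phi(e_1)$ is fixed by $U^+(1)$, so $\phi(e_1)=\lambda e_1$. Commuting with $A$ gives $t^j\lambda=t\lambda$, so $\lambda=0$. Since $\mathrm{SL}_2(k)$ is transitive on $V\setminus\{0\}$, we get $\phi=0$. This proves the claim.

Suppose now that $\Lambda_j$ is finitely generated for all $j\ge N$. By the claim, $G_N=\bigcap_jG_j=1$.

If $j\ge2$ and $G_{j+1}=1$, then $G_j\cong\Lambda_j$ is abelian. It is finitely generated by Lemma 8, and hence trivial by the claim. Descending induction gives $G_2=1$.

So $G_1$ is isomorphic to a subgroup of $\mathrm{GL}(V)$ containing $\Delta$. It therefore has an abelian subgroup that is not finitely generated, contradicting Lemma 8. ∎

## 4. A critical point over the origin

By the Chinese remainder theorem, choose $r\ge1$ with
$$3r+1\equiv3\pmod{\ell_1},\qquad 4r+1\equiv4\pmod{\ell_2}.$$
Using the frame $(x_1,y_1)$, let $Y'\to Y$ be the toric modification over $O$ that successively inserts the rays
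$$(1,1),\ (2,1),\dots,(r+1,1),\ (2r+1,2),\ (3r+1,3),\ (4r+1,4).$$
Each is the sum of two adjacent earlier rays, so each step blows up a $k_0$-point. The last two curves,
$$C_1=D_{3r+1,3}\qquad\text{and}\qquad C_2=D_{4r+1,4},$$
meet at a $k_0$-point $q$.

**Proposition 10.** *The point $q\in Y'$ is critical.*

*Proof.* It suffices to show that $C_1$ and $C_2$ lie in fibres of every ruling of $Y'$. The fibre through $q$ then contains both curves, so it is singular at $q$.

Fix $i\in\{1,2\}$ and put $\ell=\ell_i$. Let $\zeta\in k$ be a primitive $\ell$-th root of unity, and let $\theta$ be multiplication by $\zeta$ on $V$.

*Step 1: $\theta$ acts on $Y'$, trivially on $\operatorname{Pic}Y'$.* The element $\theta$ lies in the torus of every frame. It multiplies $w_\nu$ by a constant, and it fixes $Z_\nu$ because $\ell\mid n$. So it commutes with the translations of $Z_\nu$ at fixed $w_\nu$. Therefore it fixes every point of each cluster $\mathcal K_\nu+c_\nu$, as it does for the toric clusters. Hence $\theta$ lifts to $Y'$ and preserves each exceptional curve of $Y'\to\mathbb P^2$.

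*Step 2: the fixed curves.* The fixed locus of $\theta$ is smooth, since $\ell\ne\operatorname{char}k$. On the conormal bundle of a pointwise fixed curve, $\theta^*$ acts by a primitive $\ell$-th root of unity $\eta$. Define the *index* of the curve to be the class $\tau\in(\mathbb Z/\ell)^*$ with $\eta^\tau=\zeta$.

The function $x^by^{-a}$ is a coordinate on $D_{a,b}$. So $D_{a,b}$ is pointwise fixed exactly when $a\equiv b\pmod\ell$. Its index is then $b$, because $y$ has order $b$ along it and $\theta^*y=\zeta y$. In particular, $C_i$ is pointwise fixed. Its index is $\tau=3$ if $i=1$, and $\tau=4$ if $i=2$.

There are no fixed points in $V\setminus\{O\}$. Every curve of $Y'$ in the complement of $V\setminus\{O\}$ is one of the listed curves $D_{a,b}$ of some frame, or the transform of one under a translation commuting with $\theta$. From the two lists of rays, the index of every fixed curve therefore lies in
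$$\{-2,-1,1,2,3,4\}.$$
Since $\ell\ge11$, no fixed curve has index $-3$ or $-4$.

*Step 3.* Suppose that $C_i$ dominates the base of a ruling. By Step 1, $\theta$ preserves this ruling. It acts trivially on the base, since it fixes $C_i$ pointwise.

So $\theta$ acts with order $\ell$ on a general fibre $\Phi\cong\mathbb P^1$. It has two fixed points on $\Phi$, with mutually inverse eigenvalues. A general fibre avoids the isolated fixed points of $\theta$, so both points lie on fixed curves. At such a point the eigenvalue along $\Phi$ is not $1$, so it equals the eigenvalue normal to the fixed curve.

One of the two points lies on $C_i$. The other then lies on a fixed curve of index $-\tau$, contradicting Step 2. ∎

## 5. Proof of Theorem A

Define $\mu:X\to Y'$ by the following six blow-ups of $k_0$-points.

1. Blow up $q$, with exceptional curve $E$.
2. Blow up three distinct points of $E$. Let $E_1$ be one of the new exceptional curves.
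3. Blow up $E\cap E_1$, with exceptional curve $E'$.
4. Blow up a point of $E'$ lying on neither $E$ nor $E_1$.

Then $X$ is obtained from $\mathbb P^2$ by blowing up $k_0$-points, and $H^0(X,T_X)=0$ by Lemma 8.

Let $\Gamma\subset\operatorname{Aut}(X)$ be the subgroup preserving each $\mu$-exceptional curve. By Propositions 2 and 10, **$\Gamma$ has finite index**. It descends to a group of automorphisms of $Y'$ fixing $q$.

**The group $\Gamma$ acts trivially on $T_qY'$.** An element $g\in\Gamma$ fixes three points of $E$, so its derivative at $q$ is a scalar $\lambda$. Choose local coordinates $u_1,u_2$ at $q$ such that $E_1$ lies over the direction $u_2=0$. Then $u_2/u_1$ and $u_1^2/u_2$ are local coordinates at $E\cap E_1$, defining $E_1$ and $E$ respectively. The derivative of $g$ is diagonal in these coordinates, with entries $1$ and $\lambda$. By the last blow-up it preserves a third direction. Hence $\lambda=1$.

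**The group $\operatorname{Aut}(X)$ is not finitely generated.** Suppose it is. Then so is $\Gamma$. For $M\ge1$, let $\Gamma_M$ be the image of $\Gamma$ in $\mathrm{GL}(\mathcal O_{Y',q}/\mathfrak m_q^M)$. It acts trivially on each $\mathfrak m_q^i/\mathfrak m_q^{i+1}$. So it is a finitely generated nilpotent group, and all its subquotients are finitely generated.

Let $N$ be the number of blow-ups in $X\to Y$. All of them lie over $O$, so Lemma 3 gives $G_N\subset\Gamma$. By Proposition 9, choose $j\ge N$ such that $G_j/G_{j+1}$ is not finitely generated.

The valuation $\operatorname{ord}_q$ is monomial in $(x_1,y_1)$, with weights
$$(3r+1,3)+(4r+1,4)=(7r+2,7).$$
Hence $\operatorname{ord}_q\le(7r+2)\operatorname{ord}_O$ on $\mathcal O_{Y,O}$. For $M=(7r+2)(j+1)$ we get
$$\mathfrak m_q^M\cap\mathcal O_{Y,O}\subset\mathfrak m_O^{j+1}.$$
So the kernel of $G_j\to\Gamma_M$ is contained in $G_{j+1}$. Thus $G_j/G_{j+1}$ is a subquotient of $\Gamma_M$, a contradiction.

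**All automorphisms are defined over $k_0$.** We first show that $\operatorname{Aut}(X)$ acts faithfully on $\operatorname{Pic}X$. An element $g$ of the kernel preserves every curve of negative self-intersection. So it lies in $\Gamma$ and descends to $\mathbb P^2$.

There it fixes eight points of $L$. It also preserves the lines $x_1=0$ and $y_1=0$, which are already negative on $\Sigma_1$. So $g$ acts on $V$ as a scalar. The two monomial local coordinates at $q$ are then eigenfunctions of $g$, and their eigenvalues are $1$ because $g\in\Gamma$. They generate the function field, so $g=\mathrm{id}$.

Since $H^0(X,T_X)=0$, the automorphism group scheme of the $k_0$-model of $X$ is étale. The Galois group acts trivially on $\operatorname{Pic}X$, because all centres are $k_0$-points. By faithfulness, it acts trivially on $\operatorname{Aut}(X)$. The group scheme is therefore constant. It has the same non-finitely generated group of points over $k_0$ and over every extension of $k_0$. ∎
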